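# Line-of-sight MIMO without alignment: full multiplexing and an exact capacity law at every orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two rigid antenna arrays can keep asymptotically all the spatial streams of a line-of-sight link at every orientation. One random layout, which depends only on the antenna numbers, works simultaneously for all orientations and an exponentially wide range of distances and wavelengths. To first order, it needs no more antennas and no more aperture than the best layout built for a single aligned link. At high frequency we also compute its capacity, which is within a factor $e^2$ in SNR of an upper bound valid for all layouts. At the critical antenna density, our placement law is the only one that keeps all streams. The proofs use exact spherical-wave phases.

## 1. The problem and previous results

A *layout* consists of points $u_1,\dots,u_m$ and $v_1,\dots,v_n$ in the closed unit ball of $\mathbb R^3$. A *link* consists of radii $a,b$, a distance $R$, a wavelength $\lambda$ and rotations $U,V\in SO(3)$. With $\mathbf e=(0,0,1)$, the transmit antennas are at $x_j=aUu_j$ and the receive antennas at $y_k=R\mathbf e+bVv_k$. As in [1, 2], the channel matrix is
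$$H_{kj}=\exp(2\pi i|y_k-x_j|/\lambda).$$
Put
$$\theta=\frac{a+b}{R},\qquad N=\Big(\frac{\pi ab}{\lambda R}\Big)^2,\qquad r=\min(m,n,N).$$
The model presumes that $\theta$ is small. The number $N$ is the classical mode count for two facing discs [3, 4].

Let $g_1\ge g_2\ge\cdots$ be the eigenvalues of $HH^*/(mn)$. They sum to $1$. Define
$$I(s)=\frac1r\sum_i\log(1+srg_i).$$
At signal-to-noise ratio $\rho$, the capacity with isotropic inputs is $\log\det(1+\rho HH^*/m)=rI(s)$, where $s=\rho n/r$.

The best previous results I know are the following.

* **Arbitrary orientations.** Natarajan, Hong and Viterbo [1] obtain two well-conditioned streams at all orientations. They use four receive antennas and select two of three or five transmit antennas. They leave the case of more streams open.
* **Controlled orientations.** Aligned rectangular arrays give orthogonal channels at a design distance [5]. Do, Lee and Lozano [2] bound the capacity of every layout by $\max_{k\le\min(m,n)}k\log(1+\rho mn/k^2)$. They attain this asymptotically with linear arrays whose orientation the designer chooses. Robust designs such as [6] optimize numerically over a range of distances.
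* **Random layouts, one fixed link.** For clusters in a plane, Özgür, Lévêque and Tse [7] prove a lower bound on the number of streams that loses a constant and a logarithm. Desgroseilliers, Lévêque and Preissmann [8] give an upper bound, up to logarithms, for a quadratic approximation of the phase. For that approximation, Bonami and Karoui [9] obtain sharp asymptotics when antennas far outnumber modes. Skipetrov and Goetschy [10] derive approximate Marchenko–Pastur laws for related three-dimensional kernels.

These results leave open how much is lost when large arrays cannot be aligned. Switching among planar panels, for example, wastes a constant fraction of the antennas and of the aperture.

## 2. New results

We begin with a bound for all layouts, aligned or not.

**Theorem 1 (converse).** For every $\varepsilon>0$ there is $\delta>0$ such that every layout, on every link with $\theta\le\delta$ and $N\ge1/\delta$, satisfies $\sum_{i>r}g_i\le\varepsilon$. Consequently $I(s)\le\log(1+s)+\varepsilon s$.

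The *Archimedes layout* draws all $m+n$ points independently from the density
$$p_*(u)=\frac1{\pi^2\sqrt{1-|u|^2}},\qquad |u|<1 .$$
This classical density integrates to $1/\pi$ along every chord. Hence all its planar projections are uniform on the unit disc.

Let $\mathcal L(\delta)$ be the set of all links with
$$\theta\le\delta,\qquad 1/\delta\le N\le e^{\delta\min(m,n)}.$$
The rotations are unrestricted. Below, "with high probability" means with probability at least $1-e^{-\delta\min(m,n)}$, whenever $\min(m,n)\ge1/\delta$.

**Theorem 2 (full multiplexing).** For every $\varepsilon\in(0,1)$ there are $c,\delta>0$ such that, with high probability, the Archimedes layout satisfies
$$g_{\lceil(1-\varepsilon)r\rceil}\ge c/r\qquad\text{simultaneously for all links in }\mathcal L(\delta).$$

No surplus of antennas or aperture is assumed. In particular, the case $m=n=N$ is included.

For the capacity, define the *depth numbers* $\gamma_T=2\sqrt N\,b/R$ and $\gamma_R=2\sqrt N\,a/R$. Each compares the size of one array with the depth of focus of the other. Put
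$$F(s)=\int_0^1\log^+\!\Big[\frac st\Big(1-\frac{rt}m\Big)\Big(1-\frac{rt}n\Big)\Big(1-\frac{rt}N\Big)\Big]dt .$$

**Theorem 3 (capacity law).** For all $s,\varepsilon>0$ there is $\delta>0$ such that, with high probability, the Archimedes layout satisfies $|I(s)-F(s)|\le\varepsilon$ simultaneously for all links in $\mathcal L(\delta)$ with
$$\max(\gamma_T,m/r,N/r)\ge1/\delta\quad\text{and}\quad\max(\gamma_R,n/r,N/r)\ge1/\delta. \tag{1}$$
Moreover,
$$F(s)\ge\log(1+e^{-\Delta}s),\qquad \Delta=\frac rm+\frac rn+\frac rN-1\le2. \tag{2}$$

For fixed $a,b,R$, condition (1) holds at all sufficiently short wavelengths. By Theorem 1, giving up alignment then costs at most a factor $e^2$ in SNR, asymptotically. Two limits are worth noting.

* If $N\gg r$, then $F$ is the large-system capacity per stream of i.i.d. Rayleigh fading. In general, $F$ is the formula for Müller's product model with $N$ scatterers [11], although there are no scatterers here.
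* If $m,n\gg N$, then $F(s)\to\log(1+s)$ and nothing is lost. Suppose the maximizer $k$ in the bound of [2] satisfies $1\ll k\ll\min(m,n)$. Take $N=k$ and put equal power on the top $k$ modes. That bound is then attained asymptotically at every orientation.

Theorem 2 also extends the error guarantee of [1] to large numbers of streams.

**Corollary.** For every $\varepsilon\in(0,1)$ there are $c,\delta>0$ such that the following holds with high probability. For each link in $\mathcal L(\delta)$, some set of at least $(1-\varepsilon)r$ columns of $H$ has least singular value at least $\sqrt{cn}$. On these antennas, every space-time code has pairwise error probability at most $\frac12\exp(-cn\rho\|X-X'\|_F^2/4)$ for codewords $X,X'$.

Finally, the density $p_*$ is forced, and some loss in SNR can be unavoidable.

**Theorem 4 (necessity).**

(a) Take any sequence of layouts and parameters $a,b,R,\lambda$ with $\theta\to0$, $N\to\infty$ and $m/N\to1$. Suppose $\liminf Ng_{\lceil(1-\varepsilon)N\rceil}>0$ for all $U,V$ and all $\varepsilon\in(0,1)$. Then the empirical measure of the $u_j$ converges weakly to $p_*$.

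(b) For every $B\ge1$ there is $c>0$ with the following property. If $9\le m\le n$, $m\le N\le Bm$ and $\theta\sqrt N\le c$, then every layout has an orientation at which
$$I(s)\le\log(1+s)-cs^2/(1+s)^2\qquad\text{for all }s>0 .$$

**Method.** The expected determinant has an exact formula, which [8] used for an upper bound. The main work is to show that the typical determinant is nearly as large. We first condition on the small cell containing each antenna, and the converse bound shows that this loses little. We then reveal the positions one at a time, in the spirit of Barvinok's determinant estimators [12].

## 3. The kernel and the converse

Put $\alpha=a/R$, $\beta=b/R$ and $\Lambda=2\sqrt N$, and write $u=(u_\perp,u_3)$. Define
$$\Phi(u,v)=\frac{|\mathbf e+\beta v-\alpha u|-|\mathbf e+\beta v|-|\mathbf e-\alpha u|+1}{\alpha\beta},\qquad K=e^{i\Lambda\Phi}.$$
Up to unimodular row and column factors, $H_{kj}=K(Uu_j,Vv_k)$.

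The numerator vanishes when $\alpha=0$ or $\beta=0$. Hence $\Phi$ is jointly smooth in $(\alpha,\beta,u,v)$ for bounded $u,v$ and small $\alpha,\beta$. In every $C^k$ norm on bounded sets,
$$\Phi=-u_\perp\cdot v_\perp+O(\theta).$$
We do not assume that $\Lambda\theta$ is small, so the error term cannot be dropped from $K$. The substitution $(\alpha,\beta,u,v)\mapsto(\beta,\alpha,-v,-u)$ preserves $\Phi$, so the two ends play symmetric roles.

In Sections 3–5 we work along a sequence with $\theta\to0$ and $N\to\infty$. We use the standard uniform forms of stationary and nonstationary phase [13, §7.7].

**Lemma 1.** Fix $p_1,p_2\in C_c^\infty(\mathbb R^3)$. Uniformly for bounded $u,v$ and all $u_3',v_3'$,
$$N\iint K(u,v')\overline{K(u',v')}K(u',v)\,p_1(u')p_2(v')\,du'_\perp dv'_\perp=\pi^2K(u,v)\,p_1(u_\perp,u_3')\,p_2(v_\perp,v_3')+o(1).$$

*Proof.* Divide by $K(u,v)$. The phase becomes $\Lambda\phi$, where
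$$\alpha\beta\phi=|y'-x|-|y'-x'|+|y-x'|-|y-x|,$$
with $x=\alpha u$, $x'=\alpha u'$, $y=\mathbf e+\beta v$ and $y'=\mathbf e+\beta v'$.

In every $C^k$ norm, $\phi\to(u'_\perp-u_\perp)\cdot(v'_\perp-v_\perp)$. So in a large fixed ball, $\phi$ has exactly one critical point, at distance $o(1)$ from $(u_\perp,v_\perp)$. Its Hessian has signature $0$ and determinant $1+o(1)$.

At that point the unit vectors along $y'-x$, $y'-x'$ and $y-x'$ have equal transverse parts. Their third components are positive, so they coincide. The four points are therefore collinear, and $\phi=0$ exactly. Stationary phase now gives the factor $(2\pi/\Lambda)^2=\pi^2/N$. ∎

For probability measures $\mu,\nu$, let $T_{\mu\nu}:L^2(\mu)\to L^2(\nu)$ be the operator with kernel $K$. Let $g_i(\mu,\nu)$ be its squared singular values in decreasing order. They sum to $1$, so $g_i(\mu,\nu)\le1/i$. For empirical measures they are the numbers $g_i$ of Section 1. The *shadow* of a density $p$ is $P(w)=\int p(w,z)\,dz$.

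**Lemma 2.** (i) Let $p_1,p_2$ be smooth compactly supported probability densities with shadows $P_1,P_2$, and let $A>0$. With $g_i=g_i(p_1,p_2)$,
$$\sum_i g_i(ANg_i-1)^2\to\iint\big(A\pi^2P_1(w)P_2(w')-1\big)^2P_1(w)P_2(w')\,dw\,dw'.$$

(ii) Fix closed discs $D_1,D_2\subset\mathbb R^2$ of radii $\varrho_1,\varrho_2$, and put $A=\varrho_1^2\varrho_2^2$. Then $\sum_{i>AN}g_i(\mu,\nu)\to0$, uniformly over all $\mu$ on $D_1\times[-2,2]$ and $\nu$ on $D_2\times[-2,2]$.

*Proof.* (i) The sum equals $\|AN\,TT^*T-T\|_{HS}^2$ for $T=T_{p_1p_2}$. Integrate Lemma 1 over $u_3'$ and $v_3'$.

(ii) Fix $\varepsilon,\eta\in(0,\frac12)$. Choose $p_1,p_2$ so that $P_i\le(1-\eta)/(\pi\varrho_i^2)$ everywhere, with equality on $D_i$. The limit in (i) is then at most $6\eta$.

Split the $g_i(p_1,p_2)$ at the value $(1-\varepsilon)/(AN)$. This shows that $T_{p_1p_2}$ is within $\sqrt{6\eta}/\varepsilon+o(1)$, in Hilbert–Schmidt norm, of an operator of rank at most $(1+2\varepsilon)AN$. Also, Lemma 1 gives
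$$\|T_{\mu\nu}-AN\,T_{p_1\nu}T_{p_1p_2}^*T_{\mu p_2}\|_{HS}\le2\eta+o(1).$$

Each outer factor has Hilbert–Schmidt norm $1$. It is therefore within $(\varepsilon AN)^{-1/2}$, in operator norm, of an operator of rank at most $\varepsilon AN$. Multiplying the three decompositions, we find that $T_{\mu\nu}$ is within $2\eta+\sqrt{6\eta}/\varepsilon^2+o(1)$, in Hilbert–Schmidt norm, of an operator of rank at most $(1+4\varepsilon)AN$.

Since $\eta$ is arbitrary, $\sum_{i>(1+4\varepsilon)AN}g_i(\mu,\nu)\to0$. The other terms with $i>AN$ contribute at most $4\varepsilon+o(1)$, because $g_i\le1/i$. Let $\varepsilon\to0$. ∎

**Proof of Theorem 1.** Apply Lemma 2(ii) to the empirical measures and the unit discs, and use $\operatorname{rank}H\le\min(m,n)$. For the bound on $I(s)$, use concavity for $i\le r$ and $\log(1+x)\le x$ for $i>r$. ∎

## 4. Three estimates

Fix $\eta\in(0,\frac12)$. Dilate $p_*$ by $1+\eta$ and convolve it with a smooth radial probability density supported in the ball of radius $\eta$. Call the result $p$. It has the following properties.

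* It is smooth and supported in the ball of radius $1+2\eta$.
* Its shadow satisfies $P\le1/(\pi(1+\eta)^2)$, with equality on the unit disc.
* $\|p\|_{3/2}$ is bounded independently of $\eta$, and $\|p-p_*\|_1\to0$ as $\eta\to0$.

Constants in Lemmas 3 and 4 may depend on $\eta$.

At the receiver we use coordinates $(w,z)$ defined by $v=((1+\beta z)w,z)$. Rays from the transmitter's centre have constant $w$. Expanding in $\alpha$ gives $\Phi=-u\cdot W+\alpha\Psi$, where
$$W=\frac1\beta\Big(\frac{(\beta w,1)}{|(\beta w,1)|}-\mathbf e\Big)=(w,0)+O(\beta),\qquad \Psi=-\tfrac12z|u_\perp|^2-u_3\,u_\perp\!\cdot w+O(\theta),$$
in every $C^k$ norm. Note that $W$ does not depend on $z$. Write $\gamma=\gamma_R=\Lambda\alpha$. Then, in every $C^k$ norm in $u$,
$$\Lambda\big(\Phi(u,v)-\Phi(u,v')\big)=\Lambda u_\perp\!\cdot(w'-w)+\tfrac12\gamma(z'-z)|u_\perp|^2+O(\theta)\big(\Lambda|w'-w|+\gamma|z'-z|\big). \tag{3}$$

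Let $L(v,v')=\int K(u,v)\overline{K(u,v')}\,p(u)\,du$, and let $\mathcal K$ be the operator on $L^2(p)$ with kernel $|L|^2$. Given a finite partition of the support of $p$ into cells, let $\Pi$ be the orthogonal projection onto functions with mean zero on each cell. Put $\kappa=\|\Pi\mathcal K\Pi\|$.

**Lemma 3.** (i) $\sup_v\int|L(v,v')|^2p(v')\,dv'\le C/N$. Hence $\kappa\le C/N$ for every partition.

(ii) If $\gamma\to\infty$, there are partitions with $o(N)$ cells for which $N\kappa\to0$.

*Proof.* Expand $|L|^2$ and apply Lemma 1. Uniformly in $v$ and $v_3'$,
$$N\int|L(v,v')|^2p(v')\,dv'_\perp\le C. \tag{4}$$
Integrating over $v_3'$ and using Schur's test proves (i).

For (ii), write $w'-w=\alpha\xi$ and $z'-z=t$, so that $|t|\le4$. By (3), the phase in $L$ is
$$\gamma\big[u_\perp\cdot\xi+\tfrac12t|u_\perp|^2+O(\theta)(|\xi|+|t|)\big].$$
For $|\xi|>20$, nonstationary phase gives $|L|\le C(\gamma|\xi|)^{-2}$.

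Fix $\zeta>0$. For $|\xi|\le20$ and $|t|\ge\zeta$, apply stationary phase in $u_\perp$ for each $u_3$. The critical point is $-\xi/t+o(1)$. As in Lemma 1, the points $x,y,y'$ are collinear there, so $|y-x|-|y'-x|=-\operatorname{sgn}(t)|y-y'|$. The critical value therefore does not depend on $u_3$. Integrating over $u_3$ gives, uniformly,
$$N|L|^2=\alpha^{-2}\big[(\pi/t)^2P(-\xi/t)^2+o(1)\big].$$

Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ for $|t|\le\zeta$ and to $1$ for $|t|\ge2\zeta$. Put $\Theta(\xi,t)=\chi(t)(\pi/t)^2P(-\xi/t)^2$. Combine (4), the two estimates above, the relation $dw'=\alpha^2d\xi$ and Schur's test. They show that $N\mathcal K$ differs in norm by at most $C\zeta+o(1)$ from the operator with kernel $\alpha^{-2}\Theta(\xi,t)$.

Take as cells the products of $w$-squares of side $\alpha\gamma^{-1/2}$ with $z$-intervals of length $\gamma^{-1/2}$. There are $O(\gamma^{3/2}/\alpha^2)=O(N\gamma^{-1/2})$ of them.

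Replacing $v$ by the centre of its cell changes $(\xi,t)$ by $o(1)$. For $|t|\le5$, the function $\Theta$ is uniformly continuous and has bounded support. By Schur's test, the replacement changes the operator by $o(1)$. The new kernel is constant in $v$ on each cell, so $\Pi$ annihilates it. Hence $N\kappa\le C\zeta+o(1)$ for every $\zeta>0$. ∎

**Lemma 4.** Let $u_1,\dots,u_m$ be independent with density $p$. Put
$$k_j=K(u_j,\cdot),\qquad \varphi_{jj'}=\Pi(\overline{k_j}\,k_{j'}),\qquad S=m^{-2}\sum_{j\ne j'}\varphi_{jj'}\varphi_{jj'}^* .$$
Then $\mathbb E\|S\|\le16\kappa+Cr^{-9/8}$.

*Proof.* Let $Y$ be a sum of independent positive semidefinite matrices of norm at most $h$, with $\operatorname{tr}\mathbb EY\le1$. The matrix Chernoff estimate [14, Lemmas 3.4 and 5.8] gives $\mathbb E\operatorname{tr}e^{Y/h}\le\operatorname{tr}e^{2\mathbb EY/h}$. Subtract the dimension, and use $e^x-1\le xe^x$ and Jensen's inequality. This yields
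$$\mathbb E\|Y\|\le2\|\mathbb EY\|+h\log(1+2/h)\le2\|\mathbb EY\|+5h^{3/4}. \tag{5}$$
The bound does not involve the dimension, so it extends to $L^2(p)$ by finite-dimensional compression.

For $J\subset\{1,\dots,m\}$, let $S_J$ be the part of $S$ with $j\in J$ and $j'\notin J$. Then $S$ is four times the average of $S_J$ over all $J$.

Fix $J$ and condition on the $u_{j'}$ with $j'\notin J$. Put $G=m^{-1}\sum_{j'\notin J}k_{j'}k_{j'}^*$. Multiplication by $\overline{k_j}$ is unitary. So $S_J$ is a sum of independent terms, indexed by $j\in J$, of norm at most $\|G\|/m$. By Lemma 3(i),
$$\mathbb E\|G\|_{HS}^2\le1/m+C/N\le C/r.$$

Likewise, the conditional mean of $S_J$ is a sum of independent terms indexed by $j'\notin J$. Each has norm at most $\|\mathbb Ek_1k_1^*\|/m\le Cr^{-3/2}$.

Finally, $\mathbb E\varphi_{jj'}\varphi_{jj'}^*=\Pi\mathcal K\Pi$, so $\|\mathbb ES_J\|\le\kappa$. Two applications of (5) give $\mathbb E\|S_J\|\le4\kappa+Cr^{-9/8}$. ∎

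**Lemma 5.** Fix a box in $\mathbb R^3$, a constant $C_1$ and $\varepsilon\in(0,1)$. There is $C'\ge1$ with the following property. Suppose a smooth function $q$ maps the box to $[0,1]$, and its directional derivatives of each order $d$ are bounded by $C_1^d$. Then $q\ge(\max q)^{1+\varepsilon}/C'$ outside a set of relative volume at most $\varepsilon$.

*Proof.* Let $M=\max q>0$, and suppose $E=\{q\le x\}$ has relative volume at least $\varepsilon$. The Brudnyi–Ganzburg inequality [15] says that a polynomial of degree at most $d$ is bounded on the box by $(12/\varepsilon)^d$ times its supremum on $E$. Apply it to the Taylor polynomial of $q$ of degree $d-1$, whose error is at most $C_2^d/d!$. We get
$$M\le(12/\varepsilon)^d\,(x+2C_2^d/d!).$$
Choose the least $d\ge1$ with $2(12C_2/\varepsilon)^d/d!\le M/2$. Since $d!$ outgrows every exponential, $(12/\varepsilon)^d\le C_3M^{-\varepsilon}$. Hence $x\ge M^{1+\varepsilon}/(2C_3)$. ∎

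## 5. The mean capacity

Consider a sequence of antenna numbers and links with $r\to\infty$ and $\theta\to0$. After passing to a subsequence, there is a constant $B\ge1$ such that the receive end has one of three types:

* **Type I:** $n/r\to\infty$ or $N/r\to\infty$.
* **Type II:** $n,N\le Br$ and $\gamma_R\to\infty$.
* **Type III:** $n,N\le Br$ and $\gamma_R\le B$.

The same holds for the transmit end, with $m$ and $\gamma_T$ in place of $n$ and $\gamma_R$.

**Proposition.** Along such a subsequence, the Archimedes layout has the following properties.

(a) If neither end has type III, then $\mathbb EI(s)-F(s)\to0$ for every $s>0$.

(b) In all cases, for every $\varepsilon\in(0,1)$ and $s\ge1$,
$$\liminf\,(\mathbb EI(s)-F(s))\ge-CB\varepsilon^{1/3}\log(1+s)-C(\varepsilon,B),$$
where $C$ is an absolute constant.

*Proof.* Fix $s$ and $\varepsilon$. Put $\tau=sr$ and
$$D=e^{rI(s)}=\det(1+\tau HH^*/(mn)).$$
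Replacing one column of $H$ by zero divides $D$ by a factor in $[1,1+\tau/m]$. For a row, the factor lies in $[1,1+\tau/n]$. Both factors are at most $1+s$. We call this the *deletion bound*.

By rotation invariance, we may take $U$ and $V$ to be the identity. By coupling and the deletion bound, replacing $p_*$ with $p$ changes $\mathbb EI(s)$ by at most $s\|p-p_*\|_1$. We therefore work with $p$ and let $\eta\to0$ after taking the limit along the sequence. Write $o_\eta$ for any quantity with $\lim_{\eta\to0}\limsup|o_\eta|=0$.

**Step 1: the expected determinant.** Let $Z(\mu,\nu)=\mathbb ED$ when the antennas are drawn independently from $\mu$ and $\nu$. Let $e_k$ be the $k$-th elementary symmetric function. By Andréief's identity and Fredholm's expansion, each $k\times k$ minor of $H$ has mean squared modulus $(k!)^2e_k(g(\mu,\nu))$. Cauchy–Binet then gives
$$Z(\mu,\nu)=\sum_k\tau^kc_k\,e_k(g(\mu,\nu)),\qquad c_k=\prod_{0\le i<k}\Big(1-\frac im\Big)\Big(1-\frac in\Big).$$
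The $c_k$ are nonnegative and nonincreasing. So, regarding $Z$ as a function of the sequence $g$, we have $0\le\partial\log Z/\partial g_i\le\tau$.

Let $g^0$ consist of $\lfloor N\rfloor$ entries equal to $1/\lfloor N\rfloor$. Then $e_k(g^0)=\frac1{k!}\prod_{i<k}(1-i/\lfloor N\rfloor)$. The sum defining $Z(g^0)$ has at most $r+1$ nonzero terms. Stirling's formula, applied to the largest, gives $\log Z(g^0)=rF(s)+o(r)$.

Let $\mu,\nu$ be any probability measures on the support of $p$. Lemma 2(ii) and $g_i\le1/i$ give $\sum_{i>N}g_i(\mu,\nu)=o_\eta$, uniformly. Discard this tail and apply Maclaurin's inequality to get
$$\log Z(\mu,\nu)\le r(F(s)+o_\eta). \tag{6}$$

For $g=g(p,p)$, Lemma 2(i) with $A=1$ and Cauchy–Schwarz give $\sum g_i|Ng_i-1|=o_\eta$. Hence
$$\tfrac12\|g-g^0\|_1=\sum_i(g_i-g_i^0)^+\le\sum_ig_i|Ng_i-1|+\sum_{i>N}g_i=o_\eta,$$
and so
$$\log Z(p,p)=r(F(s)+o_\eta). \tag{7}$$
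Jensen's inequality now gives $\mathbb EI(s)\le F(s)+o_\eta$. It remains to prove the lower bounds.

**Step 2: conditioning on cells.** Partition each end according to its type.

* In type I, use a single cell.
* In type II, use the partition of Lemma 3(ii).
* In type III, use the products of $w$-squares of side $\ell/\Lambda$ with the interval $|z|\le2$.

If $\ell=\ell(\varepsilon,B)$ is large enough, each partition eventually has at most $\varepsilon^2r/4$ cells.

The *label* of an antenna is the cell that contains it. The *imbalance* of an end is the $\ell^1$ distance between its empirical label frequencies and the cell probabilities. By Cauchy–Schwarz, its mean is at most $\varepsilon/2$.

Suppose the transmit imbalance exceeds $\varepsilon$. Then $\sum_j(f(u_j)-\int fp)>\varepsilon m$ for some function $f$ equal to $+1$ or $-1$ on each cell. Let $p_f$ be the density proportional to $e^{\varepsilon f}p$. The exponential Markov inequality, Hoeffding's lemma, (6) and (7) give
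$$\mathbb E[D;\ \text{imbalance}>\varepsilon]\le\sum_fe^{-\varepsilon^2m/2}Z(p_f,p)\le e^{-\varepsilon^2r/4+r\,o_\eta}Z(p,p).$$
For small $\eta$, this is eventually at most $Z(p,p)/4$. The same holds at the receiver. Therefore some labelling has both imbalances at most $\varepsilon$ and satisfies $\mathbb E[D\mid\text{labels}]\ge Z(p,p)/2$.

This conditional expectation depends only on the label counts. By the deletion bound, changing one label changes it by a factor of at most $1+s$. At an end of type II or III, a random labelling can be given the counts just found by changing at most $\varepsilon Br$ labels on average. An end of type I needs no change. Thus
$$\mathbb E\log\mathbb E[D\mid\text{labels}]\ge r\big(F(s)-2\varepsilon B\log(1+s)+o_\eta\big). \tag{8}$$

**Step 3: revealing the positions.** Given the labels, reveal the positions one at a time. We bound the expected decrease in the logarithm of the conditional expectation of $D$. By symmetry, it suffices to treat a receive antenna $k$, with any set of other positions already revealed.

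Let $\mathcal F$ be generated by those positions and by all labels except that of antenna $k$. Put
$$s'=\tau/n\le s,\qquad\psi_v=m^{-1/2}\big(K(u_j,v)\big)_{j\le m},\qquad M=1+s'\sum_{k'\ne k}\psi_{v_{k'}}\psi_{v_{k'}}^*.$$
Let $\widetilde{\mathbb E}$ denote conditional expectation given $\mathcal F$, reweighted by $\det M$ and normalized. The matrix determinant lemma gives
$$\mathbb E[D\mid\mathcal F,v_k=v]=\mathbb E[\det M\mid\mathcal F]\,(1+s'q(v)),\qquad q(v)=\widetilde{\mathbb E}\,\psi_v^*M^{-1}\psi_v\in[0,1].$$
Let $\bar q=q-\Pi q$ be the cell average of $q$. The point $v_k$ is independent of $\mathcal F$. So the expected decrease at this step is
$$\mathrm{loss}=\mathbb E\int\big[\log(1+s'\bar q)-\log(1+s'q)\big]\,p\,dv .$$

*Types I and II.* Put $f=\Pi q$. Taylor's theorem gives $\mathrm{loss}\le\frac12s'^2\,\mathbb E\|f\|^2$, with the norm of $L^2(p)$. If $n/r\to\infty$, the $n$ losses sum to at most $\tau^2/n=o(r)$.

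In the remaining cases, $r\kappa\to0$ by Lemma 3. Put $Q=1-M^{-1}$ and $\Gamma=\int\psi_v\psi_v^*f(v)p(v)\,dv$. Then
$$\|Q\|_{HS}^2\le\operatorname{tr}Q\le\operatorname{tr}(M-1)\le\tau.$$
Since $f$ has mean zero, $\Gamma$ has zero diagonal. Hence $\|\Gamma\|_{HS}^2=\langle f,Sf\rangle$, with $S$ as in Lemma 4. Also $\|f\|^2=\int qfp=-\widetilde{\mathbb E}\operatorname{tr}(Q\Gamma)$. By Cauchy–Schwarz,
$$\|f\|^4\le\tau\,\widetilde{\mathbb E}\langle f,Sf\rangle .$$

The function $f$ is $\mathcal F$-measurable, and each term of $S$ involves only two transmit positions. Apply the deletion bound to $\det M$. It shows that reweighting multiplies the conditional joint law of any two such positions by at most $(1+s)^2$. Therefore
$$\|f\|^4\le\tau(1+s)^2\,\|f\|^2\,\mathbb E\big[\|S\|\,\big|\,\mathcal F\big].$$
Lemma 4 now gives
$$\mathbb E\|f\|^2\le s(1+s)^2(16r\kappa+Cr^{-1/8})\to0,$$
uniformly over the steps. Again the losses sum to $o(r)$.

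Together with (8), this proves (a), on letting $\eta\to0$ and then $\varepsilon\to0$.

*Type III.* Fix a cell whose square has corner $w_0$, and let $v_0$ have coordinates $(w_0,0)$. Put $\omega=\Lambda(w-w_0)$, so that $(\omega,z)$ lies in the fixed box $[0,\ell]^2\times[-2,2]$. By (3), uniformly,
$$K(u,v)=K(u,v_0)\exp\!\big(-iu_\perp\cdot\omega-\tfrac i2\gamma z|u_\perp|^2\big)+o(1).$$
Substitute the main term into $\psi_v$. This gives $q=q_0+o(1)$, where $q_0$ maps the box to $[0,1]$.

The frequencies in $(\omega,z)$ have length at most $2+2B$, and $\|M^{-1}\|\le1$. By Leibniz's rule, the derivatives of $q_0$ of order $d$ are at most $(4+4B)^d$. So Lemma 5 applies, with $C'=C'(\varepsilon,B)$.

If $\max q_0\le1/s$, the integrand in the loss is at most $\log2+o(1)$ on the cell. Otherwise, off the exceptional set of Lemma 5, it is at most
$$\log(\max q_0/q_0)+o(1)\le\varepsilon\log s+\log C'+o(1).$$

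The exceptional sets of all cells have total volume $O(\varepsilon)$. Since $\|p\|_{3/2}$ is bounded, their $p$-measure is $O(\varepsilon^{1/3})$, uniformly in $\eta$. On them the integrand is at most $\log(1+s)$. Thus
$$\mathrm{loss}\le C\varepsilon^{1/3}\log(1+s)+\log(2C')+o(1).$$
There are at most $Br$ such steps at each end. Combining this with (8) and letting $\eta\to0$ proves (b). ∎

## 6. Proofs of Theorems 2 and 3

**Inequality (2).** For $x,y\in[0,1]$, concavity gives
$$\int_0^x\log(1-yt)\,dt\ge y\int_0^x\log(1-t)\,dt\ge-xy.$$
One of the ratios $r/m$, $r/n$, $r/N$ equals $1$, and the other two sum to $\Delta$. Hence
$$F(s)\ge\max_{0\le x\le1}\int_0^x\log\frac{se^{-\Delta}(1-t)}t\,dt=\log(1+se^{-\Delta}).$$

**Uniformity over links.** Fix $s,\varepsilon>0$ and put $n_0=\min(m,n)$. Moving one transmit antenna changes $I(s)$ by at most $s/m$, and moving one receive antenna changes it by at most $s/n$. For a fixed link, McDiarmid's inequality gives
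$$\Pr\big(|I(s)-\mathbb EI(s)|>\varepsilon/2\big)\le2e^{-\varepsilon^2n_0/(4s^2)} .$$

The function $I(s)$ is $s$-Lipschitz in $g\in\ell^1$, and also in $r\ge1$. For two channel matrices $H,H'$, Mirsky's inequality gives $\|g-g'\|_1\le2\|H-H'\|_F/\sqrt{mn}$. Apply this to the matrices with entries $K(Uu_j,Vv_k)$. It shows that, on $\mathcal L(\delta)$, $I(s)$ is $Cse^{\delta n_0}$-Lipschitz in the nine parameters $(U,V,\alpha,\beta,\Lambda)$.

A net of $(C(1+s/\varepsilon)e^{2\delta n_0})^9$ links therefore approximates both $I(s)$ and $\mathbb EI(s)$ to within $\varepsilon/4$. For small $\delta$ and $n_0\ge1/\delta$, a union bound gives
$$\Pr\Big(\sup_{\mathcal L(\delta)}|I(s)-\mathbb EI(s)|>\varepsilon\Big)\le\tfrac12e^{-\delta n_0}. \tag{9}$$

**Proof of Theorem 3.** Take any sequence of instances that satisfy the hypotheses with $\delta\to0$. By (1), no subsequence has an end of type III. So part (a) of the Proposition gives $\mathbb EI(s)-F(s)\to0$. Since the sequence was arbitrary, the convergence is uniform as $\delta\to0$. Now apply (9). ∎

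**Proof of Theorem 2.** The quantity
$$J(s)=I(2s)-I(s)=\frac1r\sum_i\log\frac{1+2srg_i}{1+srg_i}$$
is nondecreasing in $s$. We claim that there are $s$ and $\delta$ such that $\mathbb EJ(s)\ge(1-\varepsilon)\log2$ whenever $\theta\le\delta$ and $r\ge1/\delta$.

Suppose not. Then for each $k$ there is an instance with $\theta\le1/k$, $r\ge k$ and $\mathbb EJ(2^k)<(1-\varepsilon)\log2$. Since $I(1)\le1$, monotonicity gives
$$\limsup_{k\to\infty}\mathbb EI(2^j)\le1+(1-\varepsilon)j\log2\qquad\text{for every }j.$$
Pass to a subsequence with fixed types, which fixes $B$. Apply part (b) of the Proposition with a parameter $\varepsilon'$ such that $CB\varepsilon'^{1/3}<\varepsilon/2$. Since $F(s)\ge\log s-2$, we get a contradiction for large $j$. This proves the claim.

Apply (9) at $s$ and $2s$, decreasing $\delta$ as needed. With high probability, $J(s)\ge(1-2\varepsilon)\log2$ throughout $\mathcal L(\delta)$. Put $c=\varepsilon/(2s)$. By Theorem 1, we may also assume $\sum_{i>r}g_i\le c$.

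Let $k$ be the number of $i$ with $g_i\ge c/r$. The $i$-th logarithm in $J(s)$ is at most $\min(\log2,srg_i)$. Therefore
$$(1-2\varepsilon)\log2\le(k/r)\log2+2sc,$$
which gives $k\ge(1-4\varepsilon)r$. Replace $\varepsilon$ by $\varepsilon/4$. ∎

**Proof of the Corollary.** Put $k=\lceil(1-\varepsilon)r\rceil$. By Theorem 2, $H^*H\succeq(cmn/r)E^*E$ for a $k\times m$ matrix $E$ with orthonormal rows.

We use the restricted invertibility theorem of Spielman and Srivastava [16], whose proof is the same over $\mathbb C$. It provides $\lfloor(1-\varepsilon)^2k\rfloor$ columns of $E$ whose Gram matrix has least eigenvalue at least $\varepsilon^2k/m$. The corresponding columns of $H$ have least squared singular value at least $c\varepsilon^2(1-\varepsilon)n$. Rename the constants. The error bound follows from the Gaussian tail estimate, as in [1]. ∎

## 7. Proof of Theorem 4

**(a)** Let $\mu$ be a subsequential weak limit of the empirical measures. Fix $U$ and an open disc of radius $\varrho$ in the transverse plane. Let $m'$ be the number of points $(Uu_j)_\perp$ in that disc.

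Apply Lemma 2(ii) to the corresponding $m'$ columns. The other columns add at most $m-m'$ to the rank, so
$$\sum_{i>\varrho^2N+m-m'}g_i\to0 .$$
The hypothesis then forces $\liminf(\varrho^2N+m-m')/N\ge1$. Equivalently, $\limsup m'/m\le\varrho^2$.

Thus every planar projection of $\mu$ gives every open disc a mass of at most its area divided by $\pi$. Each projection is a probability measure on the unit disc, so it must be uniform. By the Cramér–Wold theorem, $\mu=p_*$.

**(b)** Put $d_0=6/\sqrt m\le2$ and $d_1=1/(2\Lambda)$, so that $1/(24\sqrt B)\le d_1/d_0\le1$. In any planar projection, at most $16/d_0^2<m/2$ transmit points have no other point within $d_0$. This follows by packing discs of radius $d_0/2$ into a disc of radius $2$.

Fix $j$. The viewing directions in which $u_j$ and $u_{j'}$ project to within distance $d$ form a ball in the projective plane, of radius $\arcsin\min(1,d/|u_j-u_{j'}|)$. Replacing $d_0$ by $d_1$ keeps the centre and shrinks the radius by a factor bounded in terms of $B$. By Vitali's covering lemma, the union of these balls over $j'\ne j$ keeps a fraction $c_1(B)$ of its measure.

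Sum over $j$ and average over directions. In some direction, at least $c_1m/2$ points have a neighbour within $d_1$. Choose $U$ to make this direction the link axis.

Take a maximal family of disjoint pairs at projected distance at most $2d_1$. An unpaired point can have only paired neighbours within $d_1$, and no two unpaired points share such a neighbour. So there are at least $c_1m/8$ pairs.

Here $K(u,v)=e^{-i\Lambda u_\perp\cdot v_\perp}+O(\theta\sqrt N)$, and $\cos1>\frac12$. For small $c$, the two normalized columns in each pair therefore have an inner product of modulus at least $\frac12$. Since $r=m$, we have $mI(s)=\log\det(1+sH^*H/n)$. Fischer's determinant inequality gives
$$I(s)\le\log(1+s)+\frac{c_1}8\log\Big(1-\frac{s^2}{4(1+s)^2}\Big),$$
which proves (b). ∎

## 8. Scope

As in [1, 2], the antennas are scalar point elements without coupling or blockage. The achievability results are asymptotic, and the proofs give no numerical values for $c$ and $\delta$.

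Theorems 1 and 2 determine the first-order number of streams throughout $\mathcal L(\delta)$. The exact capacity formula is proved only under (1). There, (6) and Jensen's inequality show that no other i.i.d. placement has larger asymptotic mean capacity. I have not determined whether a deterministic layout can exceed $F(s)$ at every orientation.
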